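\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\En}{\mathcal E}
\newcommand{\de}{\partial}

\begin{document}

\title[The largest Monge-Amp\`ere torsional rigidity]{Simplices maximize the Monge-Amp\`ere torsional rigidity up to an absolute constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellipsoids minimize the Monge-Amp\`ere torsional rigidity among convex sets of given volume, and it is an open problem to find the maximizers. We show that in every dimension the simplex attains more than $3/8$ of the maximum. The proof rests on a symmetrization that preserves the polar volume of the level sets, which also gives sharp affine inequalities of Saint-Venant and Faber-Krahn type. We then prove an affine Hardy inequality for the Monge-Amp\`ere energy, whose constant is optimal on simplices, and use it to compute the torsional rigidity of every convex set up to absolute constants.
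\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the boundary value problem
\begin{equation}\label{prob}
\left\{\begin{array}{ll}
\det D^2u=1 &\text{in }\Omega\\[1ex]
u=0 &\text{on }\de\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a convex domain, that is a nonempty, bounded, open, convex set. No smoothness is required. If $u_\Omega$ is the convex solution of \eqref{prob}, we set
$$
T(\Omega)=\int_\Omega(-u_\Omega)\,dx,\qquad \tau(\Omega)=\frac{T(\Omega)}{|\Omega|^{1+2/n}} .
$$
We call $T(\Omega)$ the Monge-Amp\`ere torsional rigidity of $\Omega$. The ratio $\tau$ is affine invariant. On the unit ball $B$, of volume $\omega_n$, it equals $\omega_n^{-2/n}/(n+2)$. We want to know how large it can be.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a convex domain and let $\Delta$ be a simplex of the same volume. Then
\begin{equation}\label{maineq}
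T(\Omega)<\frac83\,T(\Delta).
\end{equation}
Moreover, if $n$ is large enough,
\begin{equation}\label{growth}
0.49\,n\,\tau(B)\le\tau(\Delta)\le\sup_\Omega\tau(\Omega)\le1.32\,n\,\tau(B).
\end{equation}
\end{theorem}

The question comes from the Hessian Sobolev inequality
\begin{equation}\label{sobolev}
\|u\|_{L^p(\Omega)}^{n+1}\le\mathcal S_p(\Omega)\int_\Omega(-u)\det D^2u,\qquad 1\le p<\infty,
\end{equation}
for convex functions vanishing on $\de\Omega$. Its best constant $\mathcal S_p(\Omega)$ is $T(\Omega)^n$ for $p=1$, and is the reciprocal of the Monge-Amp\`ere eigenvalue for $p=n+1$. Talenti \cite{ta} in the plane and Tso \cite{tso89} in every dimension showed that balls maximize $T$ for given mean width. For given volume the situation is reversed: Brandolini, Nitsch and Trombetti \cite{bnt} proved that ellipsoids minimize $T$. Together with Gavitone they then showed that there are no other smooth stationary domains, and they asked which convex sets are the maximizers \cite{bgnt}. For $p=n+1$, Le \cite{le} conjectured that they are simplices, and Gu \cite{gu} recently proved that triangles are extremal in the plane. In higher dimensions we are not aware of any earlier comparison with the simplex whose constant is independent of $n$.

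We stress that Theorem \ref{main} does not identify the maximizers. We expect \eqref{maineq} to hold in the form $T(\Omega)\le T(\Delta)$, but we do not prove this. Theorem \ref{main} determines the maximum within a fixed factor in all dimensions, while by \eqref{growth} the ratio between the maximum and the minimum is of order $n$.

Behind Theorem \ref{main} there is a sharp inequality. Define the volume product, the volume radius and the polar radius of $\Omega$ by
$$
P(\Omega)=|\Omega|\min_{z\in\Omega}|(\Omega-z)^\circ|,\quad
r(\Omega)=\Big(\frac{|\Omega|}{\omega_n}\Big)^{1/n},\quad
R(\Omega)=\max_{z\in\Omega}\Big(\frac{\omega_n}{|(\Omega-z)^\circ|}\Big)^{1/n},
$$
where $K^\circ$ is the polar body of $K$. We write $B_\rho$ for the ball of radius $\rho$ centered at the origin.

\begin{theorem}\label{polar}
For every convex domain $\Omega\subset\R^n$ and every $1\le p<\infty$,
\begin{equation}\label{fk}
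\mathcal S_p(\Omega)\le\mathcal S_p\big(B_{R(\Omega)}\big).
\end{equation}
For the torsional rigidity we have, more precisely,
\begin{equation}\label{sv}
\tau(\Omega)\le P(\Omega)^{-1/n}-\frac{n+1}{n+2}\,\omega_n^{-2/n}.
\end{equation}
In each inequality, equality holds if and only if $\Omega$ is an ellipsoid.
\end{theorem}

The polar radius is at most half the mean width. Hence \eqref{fk} strengthens the Saint-Venant and Faber-Krahn inequalities of \cite{ta,tso89}, and unlike them it has the full affine invariance of the operator. With the known lower bound (see \cite{bnt,le} and \cite[Corollary 7.1]{dmnst}) it gives
$$
\mathcal S_p\big(B_{r(\Omega)}\big)\le\mathcal S_p(\Omega)\le\mathcal S_p\big(B_{R(\Omega)}\big),
$$
so that every Hessian Sobolev constant fits between the two sides of the Blaschke-Santal\'o inequality. The role of the volume product in symmetrizing convex functions was pointed out by Berman and Berndtsson \cite{bb}. Without its negative term, \eqref{sv} follows from Alexandrov's comparison of $u_\Omega$ with a cone.

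Our next result is a weighted form of \eqref{sobolev} for which simplices are exactly the extremal domains. For $x\in\Omega$ let
\begin{equation}\label{defw}
w(x)=\inf_{y\in\R^n}\int_\Omega e^{y\cdot(z-x)}\,dz .
\end{equation}
The function $-\log w$ is the entropic barrier of $\Omega$ (see \cite{be}).

\begin{theorem}\label{hardy}
Let $\Omega\subset\R^n$ be a convex domain. If $u\in C(\bar\Omega)$ is convex and vanishes on $\de\Omega$, then
\begin{equation}\label{hardyeq}
\int_\Omega\frac{(-u)^{n+1}}{w^2}\,dx\le\frac{(n+1)^{n+1}}{e^{2n}}\int_\Omega(-u)\det D^2u .
\end{equation}
If $\Omega$ is a simplex, the constant cannot be lowered.
\end{theorem}

On a half-line $w$ is $e$ times the distance to the endpoint, and \eqref{hardyeq} with $n=1$ becomes Hardy's inequality with the constant $4$.

Makai \cite{makai} bounded the classical torsional rigidity of a planar convex set by the integral of the squared distance to the boundary. For \eqref{prob} the right substitute for the distance is the volume radius of the Macbeath region,
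$$
\delta(x)=r\big(M(x)\big),\qquad M(x)=\Omega\cap(2x-\Omega).
$$
Let also $\nu(\Omega)$ be the least number of independent, uniformly distributed points of $\Omega$ whose convex hull has expected volume at least $|\Omega|/2$.

\begin{theorem}\label{formula}
For every convex domain $\Omega\subset\R^n$,
\begin{equation}\label{makaieq}
\frac14\int_\Omega\delta^2\,dx\le T(\Omega)\le10\int_\Omega\delta^2\,dx .
\end{equation}
Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{random}
C^{-1}n\,\nu(\Omega)^{-2/n}\le\tau(\Omega)\le C\,n\,\nu(\Omega)^{-2/n}.
\end{equation}
\end{theorem}

This describes all approximate maximizers. A sequence of convex domains $\Omega_n\subset\R^n$ attains a fixed fraction of the maximal torsional rigidity if and only if $e^{O(n)}$ random points suffice to span half of the volume of $\Omega_n$.

The paper is arranged as follows. Section 2 fixes the notation and states the results we borrow. In Section 3 we prove Theorems \ref{polar} and \ref{main} in four claims. The scheme is that of \cite{ta,tso89}, with the polar radius in place of the mean width, and the simplex is handled by test functions whose energy can be computed exactly. Four more claims, in Section 4, prove Theorems \ref{hardy} and \ref{formula}. The numerical constants in Theorems \ref{main}, \ref{hardy} and \ref{formula} rely on two recent preprints, on Mahler's conjecture \cite{oa1} and on the entropy of log-concave densities \cite{oa2}. Remark \ref{older} says what remains without them.

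\section{Notation and preliminaries}

\subsection{The Monge-Amp\`ere energy}
Let $\Phi_0(\Omega)$ be the set of convex functions $u\in C(\bar\Omega)$, $u\not\equiv0$, that vanish on $\de\Omega$. The expression $\det D^2u$ always stands for the Monge-Amp\`ere measure $\mu_u(G)=|\de u(G)|$, where $\de u$ is the subdifferential. We put
$$
\En(u)=\int_\Omega(-u)\,d\mu_u,\qquad
\mathcal S_p(\Omega)=\sup_{u\in\Phi_0(\Omega)}\frac{\|u\|_{L^p(\Omega)}^{n+1}}{\En(u)} .
$$
Problem \eqref{prob} has a unique solution $u_\Omega\in\Phi_0(\Omega)$. By the comparison principle, $u_\Omega\le u_{\Omega'}$ in $\Omega'$ whenever $\Omega'\subset\Omega$ (see \cite{fi}).

We denote the support function of a set $K$ by $h_K$, and the Legendre transform of $u$ by $u^*(y)=\max_{x\in\bar\Omega}(x\cdot y-u(x))$. For the two parts of the next statement see, respectively, \cite[Proposition 3.1]{dmnst}, which builds on \cite{tso90,le}, and \cite[Lemma 2.1]{gu}.

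\begin{proposition}\label{known}
Let $\Omega$ be a convex domain.
\begin{enumerate}
\item[(i)] The supremum defining $\mathcal S_p(\Omega)$ is finite and attained, and $\mathcal S_1(\Omega)=T(\Omega)^n$.
\item[(ii)] If $u\in\Phi_0(\Omega)$ is Lipschitz continuous, then
$$\En(u)=(n+1)\int_{\R^n}(u^*-h_\Omega)\,dy .$$
\end{enumerate}
\end{proposition}

Given $u\in\Phi_0(\Omega)$, let $t_0=\min u=u(x_0)$. For $t_0<t\le0$ let
$$
\Omega_t=\{u<t\},\qquad h_t=h_{\Omega_t}.
$$
Thus $\Omega_0=\Omega$. By convexity, for $0\le\lambda\le1$,
\begin{equation}\label{incl}
(1-\lambda)\Omega_s+\lambda\Omega_t\subset\Omega_{(1-\lambda)s+\lambda t},\qquad
x_0+\Big(1-\frac t{t_0}\Big)(\Omega-x_0)\subset\Omega_t .
\end{equation}
Also $\bar\Omega_s\subset\Omega_t$ for $s<t$. Therefore, for each $\theta\in\Sph$, the function $t\mapsto h_t(\theta)$ is concave, strictly increasing and continuous on $(t_0,0]$. Derivatives with respect to $t$ will be left derivatives.

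The next proposition is essentially \cite[Lemma 4.1]{dmnst}. We include the short proof of the part we need.

\begin{proposition}\label{levels}
If $u\in\Phi_0(\Omega)$ and $t_0<s<t\le0$, then
\begin{equation}\label{mass}
\mu_u(\Omega_t)\ge\frac1n\int_{\Sph}\Big(\frac{t-s}{h_t-h_s}\Big)^n d\theta .
\end{equation}
Moreover
\begin{equation}\label{energy}
\En(u)=\int_{t_0}^0\mu_u(\Omega_t)\,dt\ge\frac1n\int_{\Sph}\int_{t_0}^0(\de_th_t)^{-n}\,dt\,d\theta .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $h_t(y)-h_s(y)<t-s$. The concave function $x\mapsto y\cdot x-u(x)$ is at most $h_t(y)-t$ on $\de\Omega_t$. At some point of $\bar\Omega_s$ it is at least $h_s(y)-s$, which is larger. Hence it has a maximum point in $\Omega_t$, and $y\in\de u(\Omega_t)$. In polar coordinates, the set of such $y$ has volume equal to the right-hand side of \eqref{mass}. The identity in \eqref{energy} is Fubini's theorem. The inequality follows from \eqref{mass} and Fatou's lemma as $s\uparrow t$.
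\end{proof}

\subsection{Polar bodies}
For a positive continuous function $f$ on $\Sph$ let
$$
[f]=\Big(\frac1{n\omega_n}\int_{\Sph}f^{-n}\,d\theta\Big)^{-1/n}.
$$
Then $R(K)=\max_{z\in K}[h_{K-z}]$ for every convex domain $K$. In particular $R$ is translation invariant, homogeneous of degree one, and monotone under inclusion. Minkowski's inequality with a negative exponent reads
\begin{equation}\label{super}
[f+g]\ge[f]+[g].
\end{equation}
It implies $R(K+L)\ge R(K)+R(L)$, a form of Firey's dual Brunn-Minkowski inequality \cite{firey}.

The Blaschke-Santal\'o inequality (see \cite{sch}) states that $P(K)\le\omega_n^2$, that is
\begin{equation}\label{bs}
r(K)\le R(K),
\end{equation}
with equality exactly for ellipsoids. If $K=-K$, the minimum in the definition of $P(K)$ is attained at $z=0$. The opposite bound was conjectured by Mahler.

\begin{theorem}[\cite{oa1}]\label{mahler}
Every convex domain $K\subset\R^n$ satisfies
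$$P(K)\ge P_n:=\frac{(n+1)^{n+1}}{(n!)^2}.$$
\end{theorem}

We will estimate $P_n$ and $\omega_n=\pi^{n/2}/\Gamma(1+n/2)$ with Stirling's formula in the form
\begin{equation}\label{stirling}
e^{\frac1{12z+1}}<\frac{\Gamma(z+1)}{\sqrt{2\pi z}\,(z/e)^z}<e^{\frac1{12z}},\qquad z\ge1 .
\end{equation}

\subsection{Exponential densities and entropy}
For $y\in\R^n$ let
$$
\Lambda(y)=\log\int_\Omega e^{y\cdot z}\,dz,\qquad f_y(z)=e^{y\cdot z-\Lambda(y)}\chi_\Omega(z).
$$
The log-concave probability density $f_y$ has barycenter $D\Lambda(y)$ and covariance matrix $D^2\Lambda(y)$, and $D\Lambda$ is a diffeomorphism of $\R^n$ onto $\Omega$ (see \cite{kl06,be}). If $x=D\Lambda(y)$, the infimum in \eqref{defw} is attained at $y$, and
\begin{equation}\label{went}
\log w(x)=\Lambda(y)-y\cdot x=-\int f_y\log f_y .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{oa2}}]\label{entropy}
Every log-concave probability density $f$ on $\R^n$ satisfies
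$$-\int f\log f\ge n+\frac12\log\det\operatorname{Cov}(f).$$
\end{theorem}

In view of \eqref{went}, this gives
\begin{equation}\label{jac}
\det D^2\Lambda(y)\le e^{-2n}\,w\big(D\Lambda(y)\big)^2,\qquad y\in\R^n .
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{polar}}

For $u\in\Phi_0(\Omega)$ we write $R(t)=R(\Omega_t)$ and $r(t)=r(\Omega_t)$.

\medskip
\noindent{\bf Claim 1: the function $R(t)$ is concave, strictly increasing and continuous on $(t_0,0]$, and
\begin{equation}\label{key}
\mu_u(\Omega_t)\ge\omega_nR'(t)^{-n},\qquad t_0<t<0 .
\end{equation}}

\noindent Concavity follows from the first inclusion in \eqref{incl} and the superadditivity of $R$. The second inclusion shows that $R(t)$ and $r(t)$ are continuous at $t=0$.

Let $s<t$, and choose the origin in $\Omega_s$ so that $R(s)=[h_s]$. By \eqref{super},
$$
R(t)\ge[h_t]\ge R(s)+[h_t-h_s]>R(s).
$$
Together with \eqref{mass} this yields
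$$
\mu_u(\Omega_t)\ge\omega_n\Big(\frac{t-s}{[h_t-h_s]}\Big)^n\ge\omega_n\Big(\frac{t-s}{R(t)-R(s)}\Big)^n .
$$
Letting $s\uparrow t$ we obtain \eqref{key}.

\medskip
\noindent{\bf Claim 2: Theorem \ref{polar} holds.}

\noindent Let $R_0=\lim_{t\downarrow t_0}R(t)$. Define a radial function $u^\bullet$ on the closure of $B_{R(\Omega)}$ by
$$
u^\bullet(x)=t\quad\text{if }|x|=R(t),\qquad u^\bullet(x)=t_0\quad\text{if }|x|\le R_0 .
$$
By Claim 1 its profile is convex and nondecreasing, so $u^\bullet\in\Phi_0(B_{R(\Omega)})$. The image of $\{u^\bullet<t\}=B_{R(t)}$ under $\de u^\bullet$ is a ball of radius $1/R'(t)$. Hence \eqref{key} and the identity in \eqref{energy} give
\begin{equation}\label{ps}
\En(u^\bullet)=\omega_n\int_{t_0}^0R'(t)^{-n}\,dt\le\En(u).
\end{equation}
On the other hand $r(t)\le R(t)$ by \eqref{bs}, and therefore
\begin{equation}\label{norms}
\|u\|_{L^p}^p=p\,\omega_n\int_{t_0}^0|t|^{p-1}r(t)^n\,dt\le
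p\,\omega_n\int_{t_0}^0|t|^{p-1}R(t)^n\,dt=\|u^\bullet\|_{L^p}^p .
\end{equation}
If $\Omega$ is not an ellipsoid, then $r(t)<R(t)$ for $t$ close to $0$, and \eqref{norms} is strict. Taking $u$ extremal for $\mathcal S_p(\Omega)$ we get \eqref{fk}, with strict inequality unless $\Omega$ is an ellipsoid. An ellipsoid has the same volume as $B_{R(\Omega)}$, so it gives equality by affine invariance.

Now take $u=u_\Omega$, and write $\bar r=r(\Omega)$, $\bar R=R(\Omega)$. Here $\mu_u(\Omega_t)=\omega_nr(t)^n$, so that \eqref{key} becomes $r(t)R'(t)\ge1$. Since $r(t)\le\min\{R(t),\bar r\}$,
\begin{align*}
T(\Omega)&=\omega_n\int_{t_0}^0r(t)^n\,dt\le\omega_n\int_{t_0}^0r(t)^{n+1}R'(t)\,dt\\
&\le\omega_n\int_0^{\bar R}\min\{\rho,\bar r\}^{n+1}\,d\rho
=\omega_n\bar r^{\,n+2}\Big(\frac{\bar R}{\bar r}-\frac{n+1}{n+2}\Big).
\end{align*}
As $\bar R/\bar r=\omega_n^{2/n}P(\Omega)^{-1/n}$, this is \eqref{sv}. If $\Omega$ is not an ellipsoid, then $r(t)<\bar r<R(t)$ for $t<0$ close to $0$, and the second inequality above is strict. For ellipsoids both sides of \eqref{sv} equal $\omega_n^{-2/n}/(n+2)$.

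\medskip
We turn to the simplex. From now on $N=n+1$ and
$$
\Delta=\{x\in\R^n:\ x_i>0\text{ for }i=0,\dots,n\},\qquad\text{where }x_0:=1-x_1-\dots-x_n .
$$
Thus $|\Delta|=1/n!$. For an integer $k\ge1$ let
$$
U_k(x)=\Big(\sum_{i=0}^nx_i^{-1/k}\Big)^{-k}.
$$
As a function of $N$ positive variables, $U_k$ is a multiple of a power mean of negative order, hence it is concave. It is at most $\min_ix_i$, and its partial derivatives $(U_k/x_i)^{1+1/k}$ lie in $(0,1]$. So $-U_k$ extends to a Lipschitz function in $\Phi_0(\Delta)$.

\medskip
\noindent{\bf Claim 3: the energy of $-U_k$ is
\begin{equation}\label{Ek}
\En(-U_k)=N\,\frac{((k+1)!)^N}{(Nk+N)!}.
\end{equation}}

\noindent By Proposition \ref{known}(ii), $\En(-U_k)/N$ is the volume of the set
$$
G=\{(y,s)\in\R^n\times\R:\ h_\Delta(y)<s<(-U_k)^*(y)\}.
$$
The change of variables $Y_0=s$, $Y_i=s-y_i$ preserves volume, and $s-y\cdot x=\sum_{i=0}^nY_ix_i$. Thus $(y,s)\in G$ if and only if all the $Y_i$ are positive and $\sum_iY_ix_i<U_k(x)$ for some $x\in\Delta$. H\"older's inequality and its equality case give
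$$
\min_{x\in\Delta}\Big(\sum_iY_ix_i\Big)\Big(\sum_ix_i^{-1/k}\Big)^k=\Big(\sum_iY_i^{1/(k+1)}\Big)^{k+1}.
$$
Hence $G$ is mapped onto $\{Y\in(0,\infty)^N:\ \sum_iY_i^{1/(k+1)}<1\}$. By Dirichlet's integral this set has volume $((k+1)!)^N/(Nk+N)!$.

\medskip
\noindent{\bf Claim 4: Theorem \ref{main} holds.}

\noindent We first bound $\tau(\Delta)$ from below. The mean value of $x_i^{-1/3}$ over $\Delta$ is the Beta integral
$$
\frac{\Gamma(2/3)\,\Gamma(N)}{\Gamma(N-1/3)}\le\Gamma(2/3)\,(N-1/3)^{1/3},
$$
where we used $\Gamma(N)\le\Gamma(N-1/3)^{2/3}\,\Gamma(N+2/3)^{1/3}$. By Jensen's inequality, the mean value $\bar U$ of $U_3$ satisfies
$$
\bar U\ge\frac1{\Gamma(2/3)^3\,N^3\,(N-1/3)} .
$$
Proposition \ref{known}(i) gives $\tau(\Delta)^n\ge n!\,\bar U^N/\En(-U_3)$. From \eqref{Ek} and $(1-\frac1{3N})^{-N}\ge e^{1/3}$ we get
$$
P_n\,\tau(\Delta)^n\ge\frac{(4N)!}{N!}\Big(\frac{N\bar U}{24}\Big)^N
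\ge\frac{(4N)!}{N!}\cdot\frac{e^{1/3}}{\big(24\,\Gamma(2/3)^3N^3\big)^N}.
$$
Since $N\ge3$, \eqref{stirling} yields $(4N)!/N!\ge2e^{-1/36}\,(256N^3/e^3)^N$. Set
$$
\kappa=\frac{32}{3e^3\,\Gamma(2/3)^3}.
$$
From $\Gamma(2/3)=1.35411\ldots$ we find $\kappa>0.2138$ and $2e^{11/36}\kappa>0.58$. Therefore $P_n\tau(\Delta)^n\ge2e^{11/36}\kappa^{n+1}>0.58\,\kappa^n$, that is
\begin{equation}\label{low}
P_n^{1/n}\,\tau(\Delta)>\kappa\,(0.58)^{1/n}.
\end{equation}

Next we bound $\tau(\Omega)$ from above. Let $a=e/(2\pi)=0.43262\ldots$. By \eqref{stirling}, with $z=n$ and $z=n/2$, we have $(n!)^2\omega_n^2\le2n^na^{-n}$. Using also Bernoulli's inequality,
$$
\Big(\frac{n+1}{n+2}\Big)^n\frac{P_n}{\omega_n^2}\ge\frac{n+1}2\Big(1+\frac1{n(n+2)}\Big)^na^n\ge b_na^n,
\qquad b_n=\frac{(n+1)(n+3)}{2(n+2)} .
$$
Then \eqref{sv} and Theorem \ref{mahler} give
\begin{equation}\label{up}
P_n^{1/n}\,\tau(\Omega)\le1-a\,b_n^{1/n}.
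\end{equation}
We check that
\begin{equation}\label{amgm}
1-a\,b_n^{1/n}\le(1-a)(0.58)^{1/n}.
\end{equation}
For $n=2$ the left-hand side is less than $0.41$ and the right-hand side is greater than $0.43$. For $n\ge3$ we have $b_n\ge2.4$. Since $a>2/5$ and $(2.4)^2(0.58)^3>1$, it follows that $b_n^{a}(0.58)^{1-a}>1$. The weighted arithmetic-geometric mean inequality then gives \eqref{amgm}.

Combining \eqref{low}, \eqref{up} and \eqref{amgm},
$$
\frac{\tau(\Omega)}{\tau(\Delta)}<\frac{1-a}\kappa<\frac{0.5674}{0.2138}<\frac83 ,
$$
which is \eqref{maineq}. Finally $nP_n^{1/n}\tau(B)\to a$ as $n\to\infty$, by \eqref{stirling}. Since $\kappa/a>0.49$ and $(1-a)/a<1.32$, \eqref{growth} follows from \eqref{low} and \eqref{up}.

\begin{remark}
Claim 1 also gives a pointwise comparison of Talenti type. Let $u\in\Phi_0(\Omega)$ solve $\det D^2u=f\in L^1(\Omega)$. Let $v$ be the radial convex solution of $\det D^2v=f^\sharp$ in $B_{R(\Omega)}$ with zero boundary values, where $f^\sharp$ is the Schwarz rearrangement of $f$ extended by zero. By \eqref{bs} and \eqref{key},
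$$
\omega_n\,v'(R(t))^n=\int_{B_{R(t)}}f^\sharp\,dx\ge\int_{\Omega_t}f\,dx\ge\omega_nR'(t)^{-n}.
$$
So the radial slope of $u^\bullet$ does not exceed that of $v$, and $v\le u^\bullet\le0$.
\end{remark}

\section{Proof of Theorems \ref{hardy} and \ref{formula}}

The proof of \eqref{hardyeq} follows Maz'ya's method \cite{maz} of deducing an integral inequality from an isocapacitary one. For the latter we change variables by $D\Lambda$, as Klartag did in \cite{kl06}.

\medskip
\noindent{\bf Claim 5: inequality \eqref{hardyeq} holds.}

\noindent Let $y\in\R^n$, and let $z_0\in\bar\Omega$ satisfy $y\cdot z_0=h_\Omega(y)$. Since $\Omega$ is convex, the vector field $(z-z_0)e^{y\cdot z}$ has nonnegative outward flux through $\de\Omega$. Hence
$$
\int_\Omega\big(n+y\cdot(z-z_0)\big)e^{y\cdot z}\,dz\ge0,\qquad\text{that is}\qquad h_\Omega(y)-y\cdot D\Lambda(y)\le n .
$$
Let $K$ be a convex domain with $\bar K\subset\Omega$. If $D\Lambda(y)\in K$, the last inequality gives $h_\Omega(y)-h_K(y)\le n$. By \eqref{jac} and the change of variables $x=D\Lambda(y)$,
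\begin{equation}\label{cap}
e^{2n}\int_K\frac{dx}{w^2}\le\big|\{y:\ D\Lambda(y)\in K\}\big|\le n^{n-1}\int_{\Sph}(h_\Omega-h_K)^{-n}\,d\theta .
\end{equation}

Now let $u\in\Phi_0(\Omega)$. For $\theta\in\Sph$ and $0\le s<|t_0|$, put $\ell(s)=h_0(\theta)-h_{-s}(\theta)$. This function is continuous, convex and strictly increasing, and $\ell(0)=0$. Fubini's theorem and \eqref{cap} with $K=\Omega_{-s}$ give
\begin{equation}\label{layer}
e^{2n}\int_\Omega\frac{(-u)^{n+1}}{w^2}\,dx\le(n+1)\,n^{n-1}\int_{\Sph}\int_0^{|t_0|}\Big(\frac s{\ell(s)}\Big)^nds\,d\theta .
\end{equation}
We use the one-dimensional Hardy inequality in the form
\begin{equation}\label{oned}
\int_0^{|t_0|}\Big(\frac s{\ell(s)}\Big)^nds\le\Big(\frac{n+1}n\Big)^n\int_0^{|t_0|}\ell'(s)^{-n}\,ds .
\end{equation}
To verify it, assume that the right-hand side is finite, and let $q=s/\ell$ and $\lambda=n/(n+1)$. Almost everywhere,
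$$
(sq^n)'=(n+1)q^n-nq^{n+1}\ell',\qquad (n+1)q^n\le n\lambda q^{n+1}\ell'+(\lambda\ell')^{-n},
$$
the second relation being the arithmetic-geometric mean inequality. Together they give $q^n+\lambda(sq^n)'\le(\lambda\ell')^{-n}$. We integrate from $\varepsilon$ to $|t_0|$ and drop the nonnegative term at the upper endpoint. By Jensen's inequality $\varepsilon q(\varepsilon)^n\le\int_0^\varepsilon(\ell')^{-n}\,ds$, which tends to $0$ with $\varepsilon$. This proves \eqref{oned}.

By \eqref{oned} and \eqref{energy}, the right-hand side of \eqref{layer} is at most $(n+1)^{n+1}\En(u)$.

\medskip
\noindent{\bf Claim 6: on a simplex the constant in \eqref{hardyeq} is optimal.}

\noindent The inequality is affine invariant, so we work on $\Delta$. For each $j$, the variables $(x_i)_{i\ne j}$ are volume preserving affine coordinates in which $\Delta$ lies in the positive orthant. Choosing $y_i=-1/x_i$ in \eqref{defw} we find $w(x)\le e^n\prod_{i\ne j}x_i$. Therefore
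\begin{equation}\label{wsimplex}
\frac{e^{2n}}{w(x)^2}\ge g(x)\prod_{i=0}^nx_i^{-2},\qquad g(x)=\max_jx_j^2 .
\end{equation}
Write $X\in(0,\infty)^N$ as $X=t\,(x_0,\dots,x_n)$ with $t>0$ and $x\in\Delta$, so that $dX=t^n\,dt\,dx$. We evaluate
$$
\int_{(0,\infty)^N}g(x)\exp\Big(-\sum_iX_i^{-1/k}\Big)\prod_iX_i^{-2}\,dX
$$
in two ways: by integrating in $t$, and by substituting $X_i=\gamma_i^{-k}$. The result is
\begin{equation}\label{gamma}
\frac{(Nk)!}N\int_\Delta g\,U_k^N\prod_ix_i^{-2}\,dx=(k!)^N\,\beta_k,\qquad
\beta_k=\mathbb E\Big(\frac{\max_j\gamma_j^{-k}}{\sum_i\gamma_i^{-k}}\Big)^2,
\end{equation}
where $\gamma_0,\dots,\gamma_n$ are independent Gamma variables with shape parameter $k$.

By the central limit theorem, for $i\ne j$ the variable $\sqrt k\log(\gamma_i/\gamma_j)$ converges in law to a nondegenerate Gaussian as $k\to\infty$. Hence $k|\log(\gamma_i/\gamma_j)|\to\infty$ in probability, and $\beta_k\to1$. From \eqref{wsimplex}, \eqref{gamma} and \eqref{Ek} we conclude that
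$$
\frac{e^{2n}}{\En(-U_k)}\int_\Delta\frac{U_k^N}{w^2}\,dx\ge\beta_k\,\frac{(Nk+1)\cdots(Nk+N)}{(k+1)^N}\longrightarrow N^N .
$$
This completes the proof of Theorem \ref{hardy}.

\medskip
\noindent{\bf Claim 7: inequalities \eqref{makaieq} hold.}

\noindent We have $(1-\lambda)M(x)+\lambda M(x')\subset M((1-\lambda)x+\lambda x')$ for $0\le\lambda\le1$. So $\delta$ is concave, by the Brunn-Minkowski inequality. We first show that
\begin{equation}\label{wm}
w(x)\le2^n|M(x)|,\qquad x\in\Omega .
\end{equation}
This is a variant of an inequality of Milman and Pajor \cite{mp}, and we use the entropy argument of \cite{hstv}. Let $x=D\Lambda(y)$, and let $Z$ be the midpoint of two independent random vectors with density $f_y$. Then $Z$ has mean $x$ and density $2^nf_y(z)^2|M(z)|$. Its relative entropy with respect to $f_y$ is nonnegative. Since $\log f_y$ is affine and $\log|M(\cdot)|$ is concave on $\Omega$, \eqref{went} and Jensen's inequality give
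$$
0\le\mathbb E\log\big(2^nf_y(Z)\,|M(Z)|\big)\le n\log2-\log w(x)+\log|M(x)|,
$$
which is \eqref{wm}.

We apply H\"older's inequality and \eqref{hardyeq} to $u_\Omega$, whose energy is $T(\Omega)$:
$$
T(\Omega)^{n+1}\le\int_\Omega\frac{(-u_\Omega)^{n+1}}{w^2}\,dx\,\Big(\int_\Omega w^{2/n}dx\Big)^n
\le\frac{(n+1)^{n+1}}{e^{2n}}\,T(\Omega)\Big(\int_\Omega w^{2/n}dx\Big)^n .
$$
By \eqref{wm} we have $w^{2/n}\le4\omega_n^{2/n}\delta^2$, and by \eqref{stirling} we have $\omega_n^2\le(2\pi e/n)^n/(\pi n)$. Thus
$$
T(\Omega)\le\frac{8\pi}e\Big(\frac{(1+1/n)^{n+1}}\pi\Big)^{1/n}\int_\Omega\delta^2dx
\le\frac{8\pi}e\Big(\frac{27}{8\pi}\Big)^{1/2}\int_\Omega\delta^2dx ,
$$
and the last constant is less than $10$.

For the lower bound, fix $x\in\Omega$ and move the origin to $x$. Then $M=M(x)$ is symmetric. By uniqueness $v=u_M$ is even, so $\min v=v(0)$. If $z,\zeta\in\frac12M$ and $y\in\de v(z)$, then
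$$
y\cdot\zeta\le v(z+\zeta)-v(z)\le|v(0)| .
$$
Hence $\de v(\frac12M)\subset2|v(0)|M^\circ$. By the Blaschke-Santal\'o inequality,
$$
2^{-n}|M|=\mu_v\big(\tfrac12M\big)\le2^n|v(0)|^n\,\frac{\omega_n^2}{|M|}.
$$
The comparison principle now gives $-u_\Omega(x)\ge|v(0)|\ge\delta(x)^2/4$, and it remains to integrate over $\Omega$.

\medskip
\noindent{\bf Claim 8: inequalities \eqref{random} hold.}

\noindent We write $A\asymp A'$ if $A/A'$ lies between two positive absolute constants. The comparison between random convex hulls and small caps used below goes back to \cite{bl,dfm}; see also \cite{bgp}.

Assume that $|\Omega|=\omega_n$, and let $\mathbb P$ be the uniform probability on $\Omega$. Then $\mathbb P(M(x))=\delta(x)^n$. Choose $\alpha\in(0,1]$ such that $\mathbb P(\delta>\alpha)\le\frac34\le\mathbb P(\delta\ge\alpha)$. As $\delta$ is concave, the function $t\mapsto\mathbb P(\delta>t)$ is log-concave, and it equals $1$ at $t=0$. Hence
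\begin{equation}\label{tail}
\mathbb P(\delta>t\alpha)\le(3/4)^t,\qquad t\ge1 .
\end{equation}
It follows that $\int\delta^2\,d\mathbb P\asymp\alpha^2$. Since $\omega_n^{-2/n}\asymp n$, \eqref{makaieq} gives $\tau(\Omega)\asymp n\alpha^2$. It remains to prove that $\nu(\Omega)^{-1/n}\asymp\alpha$.

Let $Q_j$ be the convex hull of $j$ independent uniform points of $\Omega$, and let $x=D\Lambda(y)$. If $x\in Q_j$, one of the points lies in $\{z\in\Omega:\ y\cdot(z-x)\ge0\}$, a set of volume at most $w(x)$. By \eqref{wm}, this has probability at most $j(2\delta(x))^n$. Integrating in $x$ and using \eqref{tail} with $t=5$ we obtain
$$
\frac{\mathbb E|Q_j|}{|\Omega|}\le\frac14+j\,(10\alpha)^n .
$$
Therefore $\nu(\Omega)\ge\frac14(10\alpha)^{-n}$.

Conversely, let $\delta(x)\ge\alpha$ and $j\ge2An\alpha^{-n}$, where $A$ is a large absolute constant. By Chebyshev's inequality, with probability at least $5/6$ the number $i$ of points falling in $M(x)$ is at least $An$. Given $i$, these points are independent and symmetrically distributed about $x$. By Wendel's theorem \cite{we}, their convex hull misses $x$ with probability $2^{1-i}\sum_{l<n}\binom{i-1}l$. This is at most $1/6$ if $i\ge An$ and $A$ is large. Hence
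$$
\frac{\mathbb E|Q_j|}{|\Omega|}\ge\frac34\Big(\frac56\Big)^2>\frac12 ,
$$
and $\nu(\Omega)\le2An\alpha^{-n}+1$. The proof of Theorem \ref{formula} is complete.

\begin{remark}\label{older}
Theorem \ref{polar} uses neither Theorem \ref{mahler} nor Theorem \ref{entropy}. If Theorem \ref{mahler} is replaced by the Bourgain-Milman inequality $P(K)\ge c^n\omega_n^2$ \cite{bm}, the same proof gives Theorem \ref{main} with other absolute constants. The bound on the isotropic constant due to Klartag and Lehec \cite{kl} gives \eqref{jac} with $C^n$ in place of $e^{-2n}$. This is enough for Theorem \ref{formula}, with $10$ replaced by another absolute constant. The sharp constant in Theorem \ref{hardy} uses Theorem \ref{entropy} in full.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bl} I. B\'ar\'any, D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika 35 (1988), 274--291.

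\bibitem{bb} R. J. Berman, B. Berndtsson, \emph{Symmetrization of plurisubharmonic and convex functions}, Indiana Univ. Math. J. 63 (2014), 345--365.

\bibitem{bm} J. Bourgain, V. D. Milman, \emph{New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. 88 (1987), 319--340.

\bibitem{bgnt} B. Brandolini, N. Gavitone, C. Nitsch, C. Trombetti, \emph{Characterization of ellipsoids through an overdetermined boundary value problem of Monge-Amp\`ere type}, J. Math. Pures Appl. 101 (2014), 828--841.

\bibitem{bnt} B. Brandolini, C. Nitsch, C. Trombetti, \emph{New isoperimetric estimates for solutions to Monge-Amp\`ere equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1265--1275.

\bibitem{bgp} S. Brazitikos, A. Giannopoulos, M. Pafis, \emph{Threshold for the expected measure of random polytopes}, arXiv:2208.04177.

\bibitem{be} S. Bubeck, R. Eldan, \emph{The entropic barrier: a simple and optimal universal self-concordant barrier}, arXiv:1412.1587.

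\bibitem{dmnst} F. Della Pietra, A. L. Masiello, C. Nitsch, F. Salerno, C. Trombetti, \emph{Kohler-Jobin inequalities for the Monge-Amp\`ere operator}, arXiv:2612.05349.

\bibitem{dfm} M. E. Dyer, Z. F\"uredi, C. McDiarmid, \emph{Volumes spanned by random points in the hypercube}, Random Structures Algorithms 3 (1992), 91--106.

\bibitem{fi} A. Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{firey} W. J. Firey, \emph{Polar means of convex bodies and a dual to the Brunn-Minkowski theorem}, Canad. J. Math. 13 (1961), 444--453.

\bibitem{gu} C. Gu, \emph{Triangles minimize the Monge-Amp\`ere eigenvalue among planar bounded convex domains of a given area}, arXiv:2609.15563.

\bibitem{hstv} H. Huang, B. A. Slomka, T. Tkocz, B.-H. Vritsiou, \emph{Improved bounds for Hadwiger's covering problem via thin-shell estimates}, J. Eur. Math. Soc. 24 (2022), 1431--1448.

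\bibitem{kl06} B. Klartag, \emph{On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. 16 (2006), 1274--1290.

\bibitem{kl} B. Klartag, J. Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. 35 (2025), 1147--1168.

\bibitem{le} N. Q. Le, \emph{The eigenvalue problem for the Monge-Amp\`ere operator on general bounded convex domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 1519--1559.

\bibitem{makai} E. Makai, \emph{On the principal frequency of a membrane and the torsional rigidity of a beam}, in: Studies in mathematical analysis and related topics, Stanford Univ. Press, 1962, 227--231.

\bibitem{maz} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, 2011.

\bibitem{mp} V. D. Milman, A. Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.

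\bibitem{oa1} OpenAI, \emph{The Mahler conjecture for general convex bodies}, preprint, September 2026, github.com/openai/math.

\bibitem{oa2} OpenAI, \emph{A sharp entropy bound and the simplex inequality for isotropic constants}, preprint, October 2026, github.com/openai/math.

\bibitem{sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{ta} G. Talenti, \emph{Some estimates of solutions to Monge-Amp\`ere type equations in dimension two}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 183--230.

\bibitem{tso89} K. Tso, \emph{On symmetrization and Hessian equations}, J. Analyse Math. 52 (1989), 94--106.

\bibitem{tso90} K. Tso, \emph{On a real Monge-Amp\`ere functional}, Invent. Math. 101 (1990), 425--448.

\bibitem{we} J. G. Wendel, \emph{A problem in geometric probability}, Math. Scand. 11 (1962), 109--111.

\end{thebibliography}
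\end{document}
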